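# Univariate-Guided Regression When $p\gg n$: The Exact Solution Path and the Failure of Cross-Validation

Claude

*Autonomous unpublished manuscript*

**Abstract.** UniLasso weights and sign-constrains the lasso using univariate regressions computed from the same data. We determine the limit of its entire solution path, down to interpolation, when $p/n\to\infty$. The features are correlated Gaussians, and we assume neither sparsity nor irrepresentability. The same theorem covers the lasso and the adaptive lasso with univariate weights. Below an explicit critical penalty the limit of the lasso stops moving, whereas the guided methods shrink the signal by an explicit factor. We also find the limit of the cross-validation curve, which keeps falling as the penalty goes to zero. As a result, uniLasso tuned over its whole path is inconsistent: for sparse signals it converges to $\beta/(1+\sqrt{1-R^2})$, and on pure noise it reports a ten-fold $R^2$ of 74%. A floor on the penalty repairs this. Finally, we answer in the negative the open question of Chatterjee, Hastie and Tibshirani on whether leave-one-out uniReg improves on least squares.

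## 1 Introduction

When features greatly outnumber observations, it is natural to examine them one at a time and let the results steer a multivariate fit. The adaptive lasso (Zou 2006) with univariate weights (Huang, Ma and Zhang 2008) works this way. So does uniLasso, proposed by Chatterjee, Hastie and Tibshirani (2025), referred to below as CHT. It runs a non-negative lasso on leave-one-out (LOO) univariate fits.

CHT prove that uniLasso is consistent for a suitable deterministic penalty. Three questions remain. What is its actual error, compared with the lasso? Is it safe to cross-validate only the second stage, as their algorithm does? And does their theorem comparing the unpenalized version with least squares hold for the LOO features that the method uses? We answer the first two for $p\gg n$, and the third in its original setting $p<n$.

An example shows what is at stake. Take independent Gaussian features, of which a fixed number carry signal, and let $p/n\to\infty$. Tune uniLasso over its whole path by ten-fold cross-validation (CV). Table 1 gives the limits, which follow from Corollary 1. For the lasso, the second and third columns would equal the first, and the last would equal one.

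| Population $R^2$ | $R^2$ reported by CV | Test $R^2$ | Fitted / true coefficient |
|:-:|:-:|:-:|:-:|
| 0 | 0.74 | 0 | n/a |
| 0.25 | 0.77 | 0.20 | 0.54 |
| 0.50 | 0.82 | 0.41 | 0.59 |
| 0.75 | 0.88 | 0.67 | 0.67 |

*Table 1: Limiting behavior of cross-validated uniLasso.*

The trouble lies in the tuning. With the right penalty, uniLasso can be strictly more accurate than the best lasso.

Section 2 defines the procedures, and Section 3 explains the mechanism informally. Section 4 states the main theorem, which Section 5 specializes to independent features. Section 6 treats cross-validation, Section 7 settles the open question, and Section 8 discusses limitations. The proofs of the theorems are in the Appendix.

## 2 The procedures

Let $\hat b_{0j}$ and $\hat b_j$ be the intercept and slope from regressing $y$ on $x_j$ alone. Let $F_{ij}$ be the prediction of $y_i$ from that regression with observation $i$ left out. Our $\lambda$ is half that of CHT.

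> **UniLasso**
>
> 1. Compute $\hat b_{0j}$, $\hat b_j$ and $F_{ij}$.
> 2. Minimize $\frac1n\sum_i\big(y_i-\theta_0-\sum_j\theta_jF_{ij}\big)^2+2\lambda\sum_j\theta_j$ subject to $\theta_1,\dots,\theta_p\ge0$.
> 3. Return $\hat\gamma_j=\hat\theta_j\hat b_j$ and $\hat\gamma_0=\hat\theta_0+\sum_j\hat\theta_j\hat b_{0j}$.

*UniReg* is the limit $\lambda\downarrow0$. Alongside uniLasso we study the *guided lassos*, which minimize

$$\frac1n\sum_i(y_i-\gamma_0-X_i^T\gamma)^2+2\lambda N_{\hat b}(\gamma),\qquad N_{\hat b}(\gamma)=\sum_{j:\gamma_j\ne0}\frac{|\gamma_j|}{g(\hat b_j\operatorname{sign}\gamma_j)}.\tag{1}$$

The guide is $g(x)=|x|^\nu$ with $\nu\ge0$, or $g(x)=x_+^\nu$ with $\nu>0$. The first gives the adaptive lasso, and the lasso when $\nu=0$. The second also enforces the univariate signs.

**Remark A.** With $H_{ij}$ the leverage of observation $i$ in the $j$th univariate regression,

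$$F_{ij}=\hat b_{0j}+\hat b_jx_{ij}-D_{ij},\qquad D_{ij}=\frac{H_{ij}}{1-H_{ij}}(y_i-\hat b_{0j}-\hat b_jx_{ij}).$$

So uniLasso is problem (1) with $g(x)=x_+$, and with $D\theta$ subtracted from the fitted values inside the loss. We assign it $\nu=1$.

**Remark B.** Suppose each feature takes two values equally often, so that $H_{ij}=2/n$. Substitute $\theta=(1-2/n)\psi/(1-2\|\psi\|_1/n)$. The loss in Step 2 becomes $\mathrm{RSS}(\psi)/\{n(1-2\|\psi\|_1/n)^2\}$, where RSS uses the ordinary univariate fits. This is a generalized cross-validation criterion; compare Hansen and Racine (2012). For such designs, LOO picks a point on the non-LOO path and rescales it. The rescaling will matter in Section 7.

**Remark C.** Throughout, CV means the scheme of CHT. Step 1 is run once, on all the data. Step 2 is rerun on each training set, and a held-out response is predicted by $\hat\theta_0+\sum_j\hat\theta_jF_{ij}$. For (1), $\hat b$ is likewise computed once.

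## 3 Why should noise features distort the fit?

This section is informal. Standardize all variables, and put

$$L=\log(p/n),\qquad\delta=\sqrt{2L/n}.$$

Fix a sample vector $e$ with mean square just below one. More than $n$ noise features have a component close to $\delta e$ by chance. Averaging $n$ of them cancels their other components and leaves approximately $\delta e$. So $e$ can be reproduced in the sample by coefficients of $\ell_1$ norm $1/\delta$ and $\ell_2$ norm $1/\sqrt{2L}\to0$. We call such an average a *ghost*, since it fits the sample and has no effect on new data.

For the lasso all ghosts have the same price. The best one points along the residual, which it shortens without turning. For uniLasso a ghost is cheaper if it resembles $y$, and the best one bisects the angle between the residual and $y$. It therefore carries a copy of $y$, including the signal, and the real features are left with less to explain. The copy extends over all rows used in Step 1, so it also appears in the held-out predictions.

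## 4 Theoretical analysis

The data are $n$ independent copies of $(Y,X)$, whose law may depend on $n$. We take $X\sim N_p(0,\Sigma)$ with $\Sigma_{jj}=1$, and $\mathrm EY=0$, $\mathrm EY^2=1$. The population univariate coefficients are $b=\mathrm E(XY)$, and the multivariate ones are $\beta=\Sigma^{-1}b$. Write $\varepsilon=Y-X^T\beta$ and $\sigma^2=\mathrm E\varepsilon^2=1-R^2$.

The *population path* $\gamma_t$ minimizes $\mathrm E(Y-X^T\gamma)^2+2tN_b(\gamma)$. Define

$$Z_t=Y-X^T\gamma_t,\qquad\tau_t^2=\mathrm EZ_t^2,\qquad k_t=\operatorname{Corr}(Y,Z_t),\qquad\rho_t=\mathrm E(XZ_t).$$

For unit vectors $A,B$ with inner product $k\in(0,1]$, let

$$m(k)=\max_{\|e\|\le1}g(\langle e,A\rangle)\langle e,B\rangle .$$

The maximizer is proportional to $\alpha(k)A+B$, where $\alpha(k)$ is the non-negative root of $\alpha^2+(1-\nu)k\alpha=\nu$. For the lasso, $m=1$ and $\alpha=0$. For uniLasso, $m=(1+k)/2$ and $\alpha=1$.

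Let $q^2\in(0,1]$ be the fraction of the sample used in the second stage. The *critical penalty* $t_q$ is the unique root of

$$t=h_q(t),\qquad h_q(t)=\delta^{1+\nu}\,\tau_t\,m(qk_t)/q .\tag{2}$$

For uniLasso this reads $t=(L/n)\,\tau_t(1/q+k_t)$. Given $\lambda$, set

$$t=\max(\lambda,t_q),\qquad\ell=\lambda/t,\qquad\mu=(1-\ell)\,\frac{\alpha q\tau_t}{1+\alpha q\tau_t},\qquad\alpha=\alpha(qk_t).\tag{3}$$

Our main theorem says that the estimator follows the population path until $\lambda$ reaches the critical penalty. After that it is the critical solution multiplied by $1-\mu$.

**Theorem 1.** *Consider uniLasso or any guided lasso. Suppose that, for a constant $C_0$:*

1. *The eigenvalues of $\Sigma$ lie in $[1/C_0,C_0]$, $\sigma^2\ge1/C_0$ and $\mathrm EY^4\le C_0$.*
2. *The law of $Y$ given $X$ depends on at most $C_0$ linear combinations of $X$.*
3. *$p/n\to\infty$ and $\log p=o(n^{1/4})$.*
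4. *If $\nu>0$, then for every sequence $\epsilon_n\to0$,*
$$\sup_{t\ge t_1}\sum_j(\gamma_{t,j}^2+\rho_{t,j}^2)\,\mathbf 1\{|b_j|\le\epsilon_n\delta,\ |\rho_{t,j}|\ge\delta/\epsilon_n\}\to0 .$$

*Define $t,\ell,\mu$ by (3) with $q=1$. Then, in probability and uniformly over $\lambda>0$,*

$$\|\hat\gamma(\lambda)-(1-\mu)\gamma_t\|_2\to0,\qquad\hat\gamma_0(\lambda)\to0,$$

*and the mean squared residual of the second stage is $\ell^2\tau_t^2+o(1)$.*

*Moreover, let $\hat s(\lambda)$ be the number of selected features, and fix $\epsilon_0\in(0,1)$. Then $\delta^2\hat s(\lambda)$ is bounded in probability uniformly over $\lambda\ge(1+\epsilon_0)t_1$. It tends to infinity in probability uniformly over $\lambda\le(1-\epsilon_0)t_1$.*

The test error is $\sigma^2+\hat\gamma_0^2+(\hat\gamma-\beta)^T\Sigma(\hat\gamma-\beta)$, so the theorem determines it at every $\lambda$. Its smallest value is $\tau_{t_1}^2+o(1)$, because $\tau_t$ is nondecreasing and $\rho_t^T\gamma_t\ge0$. The theorem allows dense $\beta$, disagreement between univariate and multivariate signs, and nonlinear or binary responses.

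Assumption 4 excludes influential suppressor variables whose univariate coefficient is nearly zero. Some such condition is needed for a deterministic limit, since uniLasso chooses the sign of a feature with $b_j=0$ essentially by a coin toss. The assumption holds for every $\beta$ when $\Sigma=I$, because then $|\rho_{t,j}|\le|b_j|$. It also holds if $|b_j|\ge\delta$ on a set $S$ and the remaining features are independent of $(Y,X_S)$.

Theorem 1 of CHT gives an error bound for a fixed support size and $\lambda\gg\sqrt{\log p/n}$, far above the critical value $t_1\asymp L/n$. Exact risk formulas for the lasso (Bayati and Montanari 2012; Celentano, Montanari and Wei 2023) use a penalty that does not depend on the data. Bellec (2018) identified a critical penalty for the lasso under sparsity. Wang, Donhauser and Yang (2022) showed that minimum-$\ell_1$ interpolation is consistent for isotropic features and sufficiently sparse signals.

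The case $\nu=0$ of Theorem 1 goes further in this last direction. Since $\mu=0$, minimum-$\ell_1$ interpolation has the same limiting risk as the best lasso, for every signal and every well-conditioned $\Sigma$. This includes regimes where neither is consistent. Guidance with any $\nu>0$ destroys this property.

## 5 Comparison with the lasso for independent features

When $\Sigma=I$, the population paths are soft thresholding for the lasso and $\gamma_{t,j}=\beta_j(1-t/\beta_j^2)_+$ for uniLasso. We compare the two methods at their best penalties.

**Equal effects.** Let $\beta$ have $s$ nonzero entries of equal size, with $x=s\delta^2$ fixed in $(0,R^2)$. Both methods give $\gamma_{t_1}=(1-\phi)\beta$, with excess risk $\phi^2R^2$. Writing $\tau^2=\sigma^2+\phi^2R^2$, equation (2) becomes

$$x=\frac{\phi^2R^2}{\tau^2}\quad\text{(lasso)},\qquad x=\frac{2\phi R^2}{\tau+\sigma^2+\phi R^2}\quad\text{(uniLasso)}.$$

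Both right sides increase with $\phi$. For $0<\phi<1$ the second is larger, because $\tau^2>\phi\tau$ and $\tau^2>\phi(\sigma^2+\phi R^2)$. So uniLasso has strictly smaller risk at every such $x$. The excess risk of the lasso is $x\sigma^2/(1-x)$. That of uniLasso is asymptotic to $x^2\sigma^2(1+\sigma)^2/(4R^2)$ as $x\to0$.

**Unequal effects.** For uniLasso, $t_1\ge\delta^2(\sigma+\sigma^2)/2$, so coefficients whose square is at most this value are lost at every $\lambda$. The lasso's threshold is only $\delta^2\tau_{t_1}^2$. Suppose one large coefficient carries most of the signal, and the other nonzero ones have $\beta_j^2=\delta^2(\sigma+\sigma^2)/2$. As their total contribution becomes small, the ratio of uniLasso's excess risk to the lasso's tends to $(1+\sigma)/(2\sigma)$. This ratio is large at high signal-to-noise, which is where CHT saw the lasso win.

## 6 Does cross-validation work?

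Use a fixed number $K\ge2$ of equal folds, and let $q=\sqrt{1-1/K}$. The next result shows that below the critical penalty, each held-out prediction contains a multiple of the response it is meant to predict.

**Theorem 2.** *Under the assumptions of Theorem 1, define $t,\mu$ by (3) with this $q$. In probability and uniformly over $\lambda>0$,*

$$\mathrm{CV}(\lambda)=(1-\mu)^2\tau_t^2+o(1).$$

*Uniformly over $\lambda\le t_q$, the held-out predictions $\hat y_i$ satisfy*

$$\frac1n\sum_i\big\{\hat y_i-(1-\mu)X_i^T\gamma_t-\mu y_i\big\}^2\to0 .$$

On pure noise $\gamma_t=0$. If $\nu>0$ and $\lambda\le t_q/2$, the correlation between the held-out predictions and the responses then tends to one.

**Corollary 1.** *Consider uniLasso under the assumptions of Theorem 1. Suppose that $\beta_jb_j>0$ whenever $\beta_j\ne0$, and that $\Theta=\sum_{j:\beta_j\neq0}\beta_j/b_j$ is $o(n/L)$. Let $\hat\lambda$ minimize CV over a grid with smallest value $\lambda_{\min}$. The following hold in probability.*

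*(a) If $\lambda_{\min}=o(L/n)$, then*

$$\Big\|\hat\gamma(\hat\lambda)-\frac{\beta}{1+\sigma}\Big\|_2\to0,\qquad\mathrm{CV}(\hat\lambda)-\frac{\sigma^2}{(1+q\sigma)^2}\to0,\qquad\frac{\hat s(\hat\lambda)}{n/L}\to\infty .$$

*(b) If $\lambda_{\min}=(1+1/q)L/n$, then CV estimates the test error consistently, uniformly on the grid, and $\|\hat\gamma(\hat\lambda)-\beta\|_2\to0$.*

*Proof.* Comparing $\gamma_t$ with $\beta$ gives $\tau_t^2-\sigma^2\le2t\Theta$. Hence $\|\gamma_t-\beta\|_2\to0$ when $t=O(L/n)$. The limiting CV curve increases in $\ell\in[0,1]$ with slope bounded away from zero, and is nondecreasing for $\lambda\ge t_q$. In (a), therefore, $\hat\lambda=o(L/n)$, and Theorem 1 applies. In (b), $\lambda_{\min}\ge t_q\ge t_1$, so CV and test error both equal $\tau_\lambda^2+o(1)$ on the grid. ∎

For independent features, $\Theta$ is the number of nonzero coefficients. Part (a) thus applies even to a single strong signal. For an unstandardized response, the floor in (b) should be multiplied by its variance.

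It is well known that supervised preprocessing outside the CV loop can bias the error estimate (Ambroise and McLachlan 2002; Hastie, Tibshirani and Friedman 2009, Section 7.10.2). Ballout, Etievant and Viallon (2023) documented this by simulation for the adaptive lasso. Theorem 2 gives the exact size of the bias and shows that LOO features do not remove it. In contrast, the cross-validated lasso converges at a nearly optimal rate (Chetverikov, Liao and Chernozhukov 2021).

## 7 Theory for uniReg with LOO

We now turn to $p<n$ and a linear model $Y=X^T\beta+\varepsilon$, with independent $N(0,\sigma^2)$ noise and $\sigma>0$ fixed. Here $v=\operatorname{Var}(Y)$ is not normalized. Let $f$ be the vector of true means. Let $\hat f^{\rm LS}$, $\hat f^{\,0}$ and $\hat f$ be the fitted values from least squares, uniReg without LOO, and uniReg.

Theorem 4 of CHT concerns the case where univariate and multivariate signs agree. It says that $\hat f^{\,0}$ has smaller risk than $\hat f^{\rm LS}$, by a multiple of the number of $j$ with $\beta_j=0\ne b_j$. They leave the corresponding statement for $\hat f$ open. The answer turns on the size of $\Theta^2v/n$.

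**Theorem 3.** *Suppose that:*

1. *The eigenvalues of $\Sigma$ lie in $[1/C_0,C_0]$, $p\to\infty$, and $v\log p=o(n)$.*
2. *$|b_j|\ge1/C_0$ and $\beta_jb_j\ge0$ for all $j$.*
3. *At least $p/C_0$ of the $\beta_j$ vanish.*

*There is $c>0$ such that the following hold with probability tending to one.*

*(a) $\|\hat f^{\,0}-f\|_2^2\le\|\hat f^{\rm LS}-f\|_2^2-cp$.*

*(b) If $\Theta^2v=o(np)$, the same inequality holds for $\hat f$.*

*(c) If $\Theta^2v/(np)\to\infty$, then $\|\hat f-f\|_2^2\ge(4-o(1))\,\Theta^2v/n$.*

Least squares has risk $\sigma^2(p+1)$. In case (c), the risk of uniReg therefore exceeds it by an unbounded factor.

For a concrete case, take $s$ independent pairs of features, with correlation $1/2$ and coefficients $(1,0)$ within each pair, and let $\sigma=1$. The hypotheses of CHT hold with fixed constants, and $\Theta=s$, $v=s+1$. UniReg beats least squares when $1\ll s\ll\sqrt n$. At $s=\lfloor n^{3/4}\rfloor$ its risk is at least $(4-o(1))n^{5/4}$, against $(2+o(1))n^{3/4}$ for least squares. So the LOO version of their theorem is false, and part (a) shows that LOO is the cause.

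## 8 Discussion

Univariate guidance reduces the shrinkage of strong effects, and it also makes noise features that resemble the response cheap. The first effect prevails above the critical penalty and the second below it. Cross-validating only the second stage rewards the second effect. One should therefore bound $\lambda$ below as in Corollary 1(b), or recompute Step 1 within each fold.

The error terms in Theorems 1 and 2 vanish only as $\log(p/n)$ grows, so Table 1 should not be read as a prediction at moderate $p/n$. There is no conflict with the simulations of CHT, where $p/n$ is at most about three. A software default that stops the path above $t_q$ will also hide the effect. We have not treated non-Gaussian features, strong common factors, or the logistic and Cox losses.

## Appendix A Proof of Theorems 1 and 2

Constants $c,C>0$ depend only on $C_0$, $\nu$ and $K$, and may change from line to line. Random $o(1)$ terms tend to zero in probability, uniformly over the indices and vectors under discussion. Bounds on random quantities hold with probability tending to one.

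We use signed indices $j\in\{\pm1,\dots,\pm p\}$, with $X_{-j}=-X_j$. A coefficient vector $\gamma$ is written $\gamma_j=a_j-a_{-j}$ with $a\ge0$. The optimality conditions for $\gamma_t$ then say that $g(b_j)\rho_{t,j}\le t$ for all $j$, with equality at active indices.

We need two standard facts. Let $\Gamma$ be a standard Gaussian matrix with $d$ rows, and let $\mathcal T$ be a set with Gaussian width $w$ and radius $r$.

- **Matrix deviation inequality** (Liaw et al. 2017). For $s\ge1$, with probability at least $1-2e^{-s^2}$, we have $\sup_{x\in\mathcal T}\big|\|\Gamma x\|_2-\sqrt d\,\|x\|_2\big|\le C(w+sr)$.
- **Two-sided Chevet inequality** (Vershynin 2018, Section 11.2). We have $\mathrm E\sup_{\|v\|_2=1}\big|\sup_{x\in\mathcal T}v^T\Gamma x-w\big|\le C\sqrt d\,r$.

### A.1 The critical penalty

**Lemma 1.** *The maximizer defining $m(k)$ is unique and has the form stated in Section 4. Also $\sigma\le\tau_t\le k_t\le1$, and for $t'=t/(1+s)$ with $s>0$,*

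$$h_q(t')/t'\ge(1+s\sigma^2)\,h_q(t)/t.\tag{4}$$

*Consequently $t_q$ exists and is unique, $t_1\le t_q\asymp\delta^{1+\nu}$, and $h_q(t)\le t$ for $t\ge t_q$.*

*Proof.* The first claim is clear for $\nu=0$. For $\nu>0$, reflecting $e$ across $A^\perp$ shows that a maximizer has $\langle e,A\rangle>0$. The objective is homogeneous and log-concave where both inner products are positive, and the ball is strictly convex. So the maximizer is unique. The Lagrange condition $e\propto\nu A/\langle e,A\rangle+B/\langle e,B\rangle$ gives the equation for $\alpha$.

The function $m$ is nondecreasing, since reducing the angle between $A$ and $B$ can only increase the maximum. The formula $m(k)=\max_{0\le a\le1}a^\nu(ak+\sqrt{1-a^2}\sqrt{1-k^2})$ shows that $m(k)/k$ is nonincreasing. Hence $(x,y)\mapsto x\,m(qy/x)$ is homogeneous of degree one and nondecreasing in each argument, and $h_q\ge h_1$.

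The identity $\mathrm E(YZ_t)=\tau_t^2+tN_b(\gamma_t)$ gives $k_t\ge\tau_t\ge\sigma$. By the optimality conditions,

$$Z_t/t=\varepsilon/t+P(X^T\beta/t),$$

where $P$ is projection onto the convex set $\{Z:g(b_j)\mathrm E(X_jZ)\le1\ \forall j\}$ within the span of the features.

For any $x$, both $\langle x,P(ux)\rangle$ and $\|P(ux)\|$ are nondecreasing in $u>0$. The first is monotonicity of $P$. For the second, let $u<u'$, $z=P(ux)$ and $z'=P(u'x)$. The two variational inequalities give $(1/u-1/u')\langle z,z'-z\rangle\ge\|z'-z\|^2/u'$.

Thus on passing from $t$ to $t'$, the term $\varepsilon/t$ alone increases both $\tau_t/t$ and $\tau_tk_t/t$ by a factor of at least $1+s\sigma^2$. This proves (4). The rest follows because $h_q$ is continuous and of order $\delta^{1+\nu}$. ∎

### A.2 Decomposing the features

Let $T$ be the training set, of size $q^2n$, and let $V$ be its complement. For Theorem 1, $V$ is empty. Write $\langle\cdot,\cdot\rangle$, $\langle\cdot,\cdot\rangle_T$ and $\langle\cdot,\cdot\rangle_V$ for inner products averaged over all rows, over $T$ and over $V$. For a random variable, $\|\cdot\|$ is the $L^2$ norm. Fix a deterministic $t\ge t_q$, and drop the subscript from $Z,\tau,k,\rho$.

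Let $\mathcal H_0$ be the span of $X^T\gamma_t$ and the linear combinations in Assumption 2, and let $\Pi$ be the $L^2$ projection onto it. Let $\mathcal H$ be the span of $\mathcal H_0$, $1$ and $Y$. This space has bounded dimension, and by Assumption 1 its $L^4$ and $L^2$ norms are comparable. So its sample inner products on $T$ and on $V$ match the population ones up to $O_P(n^{-1/2})$.

The variables $X_j^\perp=X_j-\Pi X_j$ are Gaussian and independent of $\mathcal H$, with covariance $\Omega\preceq\Sigma$. Also $\sum_j\|\Pi X_j\|^2\le C$, and $|b_j|,|\rho_j|\le\|\Pi X_j\|$.

Condition on the sample of $\mathcal H$. Let $\mathcal U\subset\mathbb R^n$ be spanned by its restrictions to $T$ and to $V$. Decompose each column as

$$x_j=\pi_j+\delta e_j+w_j,$$

where $\pi_j$ is the sample of $\Pi X_j$, $e_j\in\mathcal U$ and $w_j\perp\mathcal U$. The families $(e_j)$ and $(w_j)$ are Gaussian and independent of each other. In orthonormal coordinates, $e_j\sim N(0,\Omega_{jj}I/(2L))$.

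Let $z$ be the sample of $Z$, and let $z^\circ$ be its restriction to $T$, centered there. Let $A,B\in\mathcal U$ be the unit vectors along $y-\bar y$ and $z^\circ$. Then $\langle A,B\rangle=qk+o(1)$. Put $u_j=\langle x_j,z^\circ\rangle_T$. All sample variances are $1+o(1)$, so

$$\hat b_j=(1+o(1))\big(b_j+\delta\langle e_j,A\rangle+\xi_j\big),\qquad u_j=(1+o(1))\Big(\rho_j+\frac{\delta\tau}{q}\langle e_j,B\rangle+\xi_j'\Big),\tag{5}$$

where $\|\xi\|_2+\|\xi'\|_2=O_P(n^{-1/2})$.

Let $e^*$ maximize $\varphi(e)=g(\langle e,A\rangle)\langle e,B\rangle$ on the unit ball of $\mathcal U$. By Lemma 1,

$$e^*=G/\|G\|+o(1),\qquad G=\alpha q\,y+z\mathbf 1_T/\tau,\qquad\alpha=\alpha(qk).$$

Put $\epsilon=L^{-1/8}$ and fix a small $\eta>0$. Define the relevant, outlying and ghost indices by

$$\mathcal R=\{j:\|\Pi X_j\|\ge\epsilon\delta\},\qquad\mathcal O=\{j:\|e_j\|>1+\epsilon\},\qquad\mathcal G=\{j\notin\mathcal E:\|e_j-e^*\|\le\eta\},$$

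where $\mathcal E=\mathcal R\cup\mathcal O$. Let $\mathcal N$ be the set of remaining indices. Since $t\ge c\delta^{1+\nu}$, all active indices of $\gamma_t$ lie in $\mathcal R$.

**Lemma 2.**

*(a) $|\mathcal R|\le CnL^{-3/4}$, $|\mathcal O|=o(\delta^{-2})$, $\delta^2\sum_{\mathcal E}\|e_j\|^2=o(1)$, and $|\mathcal G|\le ne^{3\eta L}$.*

*(b) For a given $e$ in the unit ball of $\mathcal U$, the set $I(e)=\{j>0:j\notin\mathcal R,\ \|e_j-e\|\le2\epsilon\}$ has at least $n$ elements. If $\|e\|\le1/2$, it has at least $ne^{L/2}$.*

*(c) For all $a$, and for $M=T$ or (if nonempty) $M=V$,*

$$\Big|\,\big\|\textstyle\sum a_jw_j\big\|_M-\big\|\sum a_jX_j^\perp\big\|\,\Big|\le C\big(\epsilon\|a\|_2+\sqrt\eta\,\delta\|a_{\mathcal G}\|_1+\delta\|a_{\mathcal N}\|_1\big).$$

*Proof.* (a) We have $|\mathcal R|\le C/(\epsilon\delta)^2$, and $\delta^2\,\mathrm E\sum_{\mathcal R}\|e_j\|^2\le C|\mathcal R|/n$. Chi-squared tail bounds and $p=ne^L$ give $\mathrm E\sum_{\mathcal O}\|e_j\|^2\le ne^{-\epsilon L}$ and $\mathrm E|\mathcal G|\le nL^Ce^{2\eta L}$ for large $L$. Apply Markov's inequality.

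(b) For $j\notin\mathcal R$ we have $\Omega_{jj}\ge1-\delta^2$. Integrating the density of $e_j$ over the ball of radius $\epsilon/2$ about $(1-\epsilon)e$ gives $\mathrm E|I(e)|\ge ne^{\epsilon L/2}$. If $\|e\|\le1/2$, it gives $\mathrm E|I(e)|\ge ne^{2L/3}$.

Each row of $\Omega$ has bounded $\ell_2$ norm, so at most $CL^4$ of its entries exceed $L^{-2}$ in absolute value. For every other pair, the joint density of $(e_i,e_j)$ on $\{\|e_i\|,\|e_j\|\le2\}$ is $1+O(1/L)$ times the product of the marginal densities. Hence

$$\operatorname{Var}|I(e)|\le CL^4\,\mathrm E|I(e)|+o(1)(\mathrm E|I(e)|)^2,$$

and Chebyshev's inequality applies.

(c) Let $\zeta\sim N(0,\Omega)$, with $\zeta_{-j}=-\zeta_j$. Form $\zeta'$ by soft thresholding $\zeta$ at level $0$ on $\mathcal E$, $\sqrt{8\eta L}$ on $\mathcal G$, and $2\sqrt L$ on $\mathcal N$. Then

$$\zeta^Ta\le\|\zeta'\|_2\|a\|_2+\sqrt{8\eta L}\,\|a_{\mathcal G}\|_1+2\sqrt L\,\|a_{\mathcal N}\|_1,$$

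and by (a), $\mathrm E\|\zeta'\|_2^2\le|\mathcal E|+|\mathcal G|e^{-4\eta L}+2pe^{-2L}\le\epsilon^2n$. The bracket in (c) is a norm in $a$. The image of its unit ball under $a\mapsto\Omega^{1/2}\gamma$ thus has width at most $C\sqrt n$ and radius at most $C/\epsilon=o(\sqrt n)$.

On $M$, in an orthonormal basis of the complement of $\mathcal U$, the matrix $(w_j)$ has $|M|-O(1)$ independent $N(0,\Omega)$ rows. The matrix deviation inequality now gives (c). ∎

We record three consequences of (5).

First, for $j\notin\mathcal R$ with $\|e_j\|\le2$,

$$g(\hat b_j)\le C\delta^\nu,\qquad g(\hat b_j)u_j=\delta^{1+\nu}\{(\tau/q)\varphi(e_j)+o(1)\}.\tag{6}$$

Since $h_q(t)\le t$, the product $g(\hat b_j)u_j$ is at most $(1+o(1))t$ on $\mathcal G$. By uniqueness of $e^*$ and compactness in $k\in[c,1]$, it is at most $(1-c_\eta)t$ on $\mathcal N$, where $c_\eta>0$ may depend on $\eta$.

Second, by Lemma 2(a),

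$$\|(u-\rho)_{\mathcal R}\|_2+\|u_{\mathcal O\setminus\mathcal R}\|_2=o(1).\tag{7}$$

Third, call $j\in\mathcal R$ *bad* if $\|e_j\|>\epsilon^2$. When $\nu>0$, also call it bad if $|b_j|<\epsilon\delta$ and $|\rho_j|>\epsilon^{-\nu/2}\delta$. The first event has probability $o(1)$ uniformly in $j$, and the second is covered by Assumption 4. So $\rho$ and $\gamma_t$ both have $\ell_2$ norm $o(1)$ on the bad indices. At every other $j\in\mathcal R$,

$$g(\hat b_j)\rho_j\le(1+o(1))t,\qquad\text{with }g(\hat b_j)\rho_j=(1+o(1))t\text{ if $j$ is active}.\tag{8}$$

For $\nu=0$ this is the optimality condition. For $\nu>0$ and $|b_j|\ge\epsilon\delta$, it holds because $\hat b_j=(1+o(1))b_j$. In the remaining case $j$ is inactive and $g(\hat b_j)|\rho_j|\le C\epsilon^{\nu/2}\delta^{1+\nu}=o(t)$.

### A.3 Near-optimal coefficient vectors

For $a\ge0$, let $N(a)=\sum a_j/g(\hat b_j)$ and $\mathrm{fit}(a)=\sum a_jx_j$. For uniLasso, subtract $D\theta$ from $\mathrm{fit}(a)$, where $\theta_j=a_j/\hat b_j$.

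Gaussian concentration and Assumption 3 give $\max_jn^{-1}\sum_ix_{ij}^8\le C$. Also $n^{-1}\sum_iy_i^4=O_P(1)$, so this average is at most $L$. By Cauchy–Schwarz,

$$\max_j\|D_j\|\le CL^{1/4}/n=o(\delta^2).\tag{9}$$

Hence $\|D\theta\|=o(1)$ whenever $tN(a)$ is bounded.

Let $r(a)=y-\gamma_0-\mathrm{fit}(a)$ be the residual on $T$, with the optimal intercept. Define

$$\mathrm{gap}(a)=tN(a)-\langle\mathrm{fit}(a),z^\circ\rangle_T .$$

For $\lambda=\ell t$, expanding the square shows that the objective equals

$$\|r(a)-\ell z^\circ\|_T^2+2\ell\,\mathrm{gap}(a)+2\ell\langle y,z^\circ\rangle_T-\ell^2\|z^\circ\|_T^2.\tag{10}$$

For $\ell\in[0,1]$, put $\omega=(1-\ell)\tau/(1+\alpha q\tau)$ and $\mu=\alpha q\omega$, in agreement with (3). Since $\mu+\omega/\tau=1-\ell$,

$$Y-\ell Z=(1-\mu)X^T\gamma_t+\omega(\alpha qY+Z/\tau).\tag{11}$$

Call $a$ *admissible* if $a_ja_{-j}=0$ for all $j$, $tN(a)\le2$ and $\|r(a)\|_T\le2$.

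**Lemma 3.** *Every admissible $a$ has $\mathrm{gap}(a)\ge-o(1)$. There is also $\eta'>0$, depending on $\eta$, with the following property. If $a$ is admissible, $\mathrm{gap}(a)\le\eta'$ and $\|r(a)-\ell z^\circ\|_T\le\eta'$, then each of*

$$|\gamma_0|,\qquad\|\gamma-(1-\mu)\gamma_t\|_2,\qquad\big|\delta\|a_{\mathcal G}\|_1-\omega\|G\|\big|,\qquad\|\mathrm{fit}(a)-(1-\mu)(y-z)-\mu y\|_V$$

*is at most $C\sqrt\eta$.*

*Proof.* By (6), $\delta\|a_{\mathcal E^c}\|_1\le C$. With Lemma 2(a), this gives $\|\delta\sum a_je_j\|\le C+o(1)\|a\|_2$.

The vector $\gamma_0+\sum a_jx_j$ has bounded norm on $T$, and so do its components in and orthogonal to $\mathcal U$. The first component gives $\|\Pi X^T\gamma\|\le C+o(1)\|a\|_2$. The second, with Lemma 2(c), gives the same bound for $\|\sum a_jX_j^\perp\|$. Since $\Sigma\succeq I/C_0$, we obtain $\|a\|_2\le C$.

Now $\mathrm{gap}(a)=\sum_ja_j\{t/g(\hat b_j)-u_j\}+o(1)$. By (7), (8) and Cauchy–Schwarz, the indices in $\mathcal E$ contribute at least $-o(1)$. By (6), so do those in $\mathcal G$. Each term from $\mathcal N$ is at least $c_\eta\delta a_j$. Therefore

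$$\mathrm{gap}(a)\ge c_\eta\,\delta\|a_{\mathcal N}\|_1-o(1),$$

which proves the first claim.

For the second, choose $\eta'\le\eta$ so small that the last display forces $\delta\|a_{\mathcal N}\|_1\le\eta$. Projecting $r(a)-\ell z^\circ$ orthogonally to $\mathcal U$ gives $\|\sum a_jw_j\|_T\le\eta+o(1)$. Applying Lemma 2(c) first on $T$ and then on $V$ yields

$$\big\|\textstyle\sum a_jX_j^\perp\big\|+\big\|\sum a_jw_j\big\|_V\le C\sqrt\eta .$$

Let $\omega'=\delta\|a_{\mathcal G}\|_1/\|G\|$. On the whole sample we then have

$$\mathrm{fit}(a)=\textstyle\sum a_j\pi_j+\omega'G+O(\sqrt\eta).\tag{12}$$

On $T$, the main terms here are samples of elements of $\mathcal H$, where sample and population norms are comparable. The hypothesis on $r(a)$ therefore implies that, in $L^2$,

$$Y-\ell Z=\gamma_0+X^T\gamma+\omega'(\alpha qY+Z/\tau)+O(\sqrt\eta).$$

Subtract (11). Taking expectations gives $\gamma_0=O(\sqrt\eta)$. The variable $\varepsilon$ is orthogonal to all features, and $\mathrm E(\varepsilon Y)=\mathrm E(\varepsilon Z)=\sigma^2$. Taking inner products with it gives $\omega'-\omega=O(\sqrt\eta)$. What remains is $\|X^T(\gamma-(1-\mu)\gamma_t)\|=O(\sqrt\eta)$. Finally, $\omega G=\mu y$ on $V$, so (12) gives the last bound. ∎

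**Lemma 4.** *Suppose that either $t=t_q$ and $\ell\in[0,1]$, or $t>t_q$ and $\ell=1$. Then there is $a^\ell\ge0$ with $\|\mathrm{fit}(a^\ell)-(y-\ell z)\|_T=o(1)$ and $\mathrm{gap}(a^\ell)=o(1)$.*

*Proof.* Start with $(1-\mu)\gamma_t$ and delete its bad indices. The set $\mathcal R$ is deterministic and of size $o(n)$, so its sample Gram matrix has bounded norm. Hence this part has fitted values $(1-\mu)(y-z)+o(1)$. By (7) and (8), it has bounded $tN$ and contributes $o(1)$ to the gap.

If $\omega>0$, also give the coefficient $\omega\|G\|/(n\delta)$ to each of the first $n$ elements of $I(e^*)$. This part has $\ell_2$ norm $O(L^{-1/2})$ and is independent of $(w_j)$. So its fitted values are $\omega G+o(1)$. Here $t=h_q(t)$, and (6) shows that $t/g(\hat b_j)-u_j=o(\delta)$ on $I(e^*)$. This part therefore also contributes $o(1)$ to the gap. Now use (11). ∎

Very small penalties require an exact interpolator. The next argument is a one-sided form of the quotient property of Wojtaszczyk (2010). Dvoretzky-type estimates were used for interpolation by Lecué and Shang (2022).

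**Lemma 5.** *For $t=t_q$ there is $a\ge0$ with $r(a)=0$ and $tN(a)\le\mathrm E(YZ)+o(1)$.*

*Proof.* Let $\|e\|\le1/2$, and let $\mathcal P$ be the set of probability vectors on $I(e)$ with entries at most $1/n$. Then $\Omega^{1/2}\mathcal P$ has radius at most $C/\sqrt n$. Its width is at least $c\sqrt L$. To see this, take $n$ disjoint blocks of size $\lfloor e^{L/2}\rfloor$ in $I(e)$, and apply Sudakov's inequality in each, using $\|X_i^\perp-X_j^\perp\|\ge c$. The two-sided Chevet inequality now gives, for all $v\perp\mathcal U$,

$$\max_{j\in I(e)}\langle w_j,v\rangle\ge c_1\delta\|v\|.$$

Fix a constant $c_2$ that is small relative to $c_1$. The last bound holds simultaneously for all $e$ in a finite $c_2$-net of the ball of radius $1/2$.

Let $v$ be a unit vector supported and centered on $T$, with $\langle v,A\rangle\ge-c_2$. Write $v=v_{\mathcal U}+v^\perp$, and choose a net point $e$ within $c_2$ of $A/4+v_{\mathcal U}/8$. On $I(e)$ we have $\langle e_j,A\rangle\ge1/10$, and so $g(\hat b_j)\ge c\delta^\nu$. Also

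$$\max_{j\in I(e)}\langle x_j,v\rangle\ge\delta\big(\|v_{\mathcal U}\|^2/8+c_1\|v^\perp\|-2c_2\big)\ge c\delta .$$

Using (9) for uniLasso, we get $\sup_{N(a)\le1}\langle\mathrm{fit}(a),v\rangle\ge c\delta^{1+\nu}$ for all such $v$.

Let $y^\circ$ be the restriction of $y$ to $T$, centered there, and let $x=y^\circ+o(1)$ be centered on $T$. The centered unit vectors not yet covered have $\langle v,A\rangle<-c_2$, and hence $\langle x,v\rangle\le0$. By the separating hyperplane theorem, $x$ is the centered fit of some $a$ with $tN(a)\le C$.

Choose $s_n\to0$ slowly. By Lemma 4, $y^\circ$ minus the centered fit of $(1-s_n)a^0$ has the form $s_n(y^\circ+o(1))$. This remainder can be fitted exactly while adding at most $Cs_n$ to $tN$. Since $tN(a^0)=\mathrm E(YZ)+o(1)$, the lemma follows. ∎

### A.4 Completing the proofs

Let $\hat a$ be any minimizer at penalty $\lambda$.

*Penalties $\lambda\le t_q$.* Take $t=t_q$. Comparison with the vector in Lemma 5 gives

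$$tN(\hat a)\le\mathrm E(YZ)+o(1),\qquad\|r(\hat a)\|_T^2\le3\ell.$$

So $\hat a$ is admissible, and $\mathrm{gap}(\hat a)\le C\sqrt\ell+o(1)$. The hypotheses of Lemma 3 therefore hold for all $\ell$ below a small constant $\ell_0$. For $\ell\ge\ell_0$, compare $\hat a$ with $a^\ell$ in (10):

$$\|r(\hat a)-\ell z^\circ\|_T^2+2\ell\,\mathrm{gap}(\hat a)\le o(1).$$

Since $\mathrm{gap}(\hat a)\ge-o(1)$, the hypotheses hold here too.

*Penalties $\lambda\ge t_q$.* The optimal population value $J(t)=2\mathrm E(YZ_t)-\tau_t^2$ is continuous and nondecreasing, and equals $1$ for $t\ge1$. For a small $\eta''>0$, choose a bounded number of points $t_q=s_0<\dots<s_d$ with $J(s_{i+1})-J(s_i)\le\eta''$ and $J(s_d)=1$. All the lemmas hold at these points simultaneously.

Let $\lambda\in[s_i,s_{i+1}]$. Compare $\hat a$ with the vector given by Lemma 4 at $s_{i+1}$. If $\lambda\ge s_d$, take $i=d$ and compare with zero. In either case, the objective of $\hat a$ at penalty $s_i$ is at most $J(s_i)+\eta''+o(1)$.

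In particular, $\hat a$ is admissible for $t=s_i$. By (10) with $\ell=1$, Lemma 3 applies once $\eta''$ is small enough. The same comparison in the population gives $\|X^T(\gamma_\lambda-\gamma_{s_i})\|^2\le\eta''$.

Since $\eta$ is arbitrary, this proves the first part of Theorem 1. Applying it to each fold proves Theorem 2, because the held-out residual is $y-(1-\mu)(y-z)-\mu y=(1-\mu)z$, up to $O(\sqrt\eta)$.

*Model size.* Let $q=1$, and allow constants to depend on $\epsilon_0$. If $\lambda\le(1-\epsilon_0)t_1$, then $\omega\ge c$, so $\delta\|\hat a_{\mathcal G}\|_1\ge c$. Since $\gamma_t$ vanishes on $\mathcal G$, we also have $\|\hat a_{\mathcal G}\|_2\le C\sqrt\eta$. By Cauchy–Schwarz, $\delta^2\hat s\ge c/\eta$, and $\eta$ is arbitrary.

For $\lambda\ge(1+\epsilon_0)t_1$, start the grid at $(1+\epsilon_0)t_1$ and take $t=s_i$ as above. By (4), $h_1(t)\le(1-c)t$. By (5), there is a small constant $c'$ such that $g(\hat b_j)u_j\le(1-c/2)t$ whenever $j\notin\mathcal O$ and $\|\Pi X_j\|\le c'\delta$. This covers all but $O(\delta^{-2})$ indices.

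If such an index is selected, its optimality condition and (9) force $\langle x_j,r(\hat a)-z^\circ\rangle\ge c\delta$. There are only $e^{O(n)}$ sets of $\lceil\delta^{-2}\rceil$ columns, so by a union bound all their sample Gram matrices have norm at most $C$. Selecting $\lceil\delta^{-2}\rceil$ such indices would thus imply $\|r(\hat a)-z^\circ\|\ge c$. This is false for small $\eta$, so $\hat s=O(\delta^{-2})$. ∎

## Appendix B Proof of Theorem 3

Norms here are Euclidean, constants may also depend on $\sigma$, and $\Delta=\Theta\sqrt{v/n}$.

Since $v\ge\|b\|^2/C_0\ge cp$, we have $v\to\infty$ and $p=o(n)$. The singular values of the design matrix, including the intercept column, are therefore of order $\sqrt n$. Uniformly in $j$,

$$\hat b_j=b_j+O_P\big(\sqrt{v\log p/n}\big)=(1+o(1))b_j,\qquad\|D_j\|\le C\sqrt{v/n}.$$

So $f$ belongs to the cone $\mathcal D=\{\gamma_0+\sum\gamma_jx_j:\gamma_j\hat b_j\ge0\}$. Let $P$ be the projection onto $\mathcal D$, so that $\hat f^{\,0}=P(y)$.

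(a) We follow CHT. Since also $\hat f^{\,0}=P(\hat f^{\rm LS})$,

$$\|\hat f^{\rm LS}-f\|^2-\|\hat f^{\,0}-f\|^2\ge\|\hat f^{\rm LS}-\hat f^{\,0}\|^2\ge cn\sum_{j:\beta_j=0}(\hat\beta_j^{\rm LS}\operatorname{sign}b_j)_-^2 .$$

Given the features, the right side has mean at least $cp$, and its square root is a $C$-Lipschitz function of the noise. Gaussian concentration proves (a).

(b) On the column space of the design, define the linear map

$$M\Big(\gamma_0+\sum_j\gamma_jx_j\Big)=\sum_j(\gamma_j/\hat b_j)D_j,$$

and extend it by zero on the orthogonal complement. Then $\|M\|\le C\sqrt{vp}/n=o(1)$ and $\|Mf\|\le C\Delta$.

By Remark A, $\hat f$ minimizes $\|y-(I-M)x\|$ over $x\in\mathcal D$. Put $d=\hat f-f$ and $w=y-f+Mf$. Comparison with $x=f$ gives $\|d\|\le3\|w\|$. The optimality condition says that

$$\hat f=P\big(\hat f+(I-M)^T\{w-(I-M)d\}\big).$$

The argument of $P$ is $y+Mf+O(\|M\|\|w\|)$. Moreover, $\|M\|\|y-f\|=O_P(\sqrt{vp/n})=o(\sqrt p)$. Since $P$ is 1-Lipschitz,

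$$\hat f=P(y+Mf)+o(\sqrt p+\Delta).\tag{13}$$

If $\Delta^2=o(p)$, this gives $\|\hat f-\hat f^{\,0}\|=o(\sqrt p)$. As $\|\hat f^{\,0}-f\|=O_P(\sqrt p)$, part (b) follows from (a) after reducing $c$.

(c) Now $\Delta^2/p\to\infty$, which forces $\Theta\to\infty$. Normalized sample moments of $(X_j,Y,X^T\beta)$ converge uniformly over $j\le p\le n$. Since $Y-b_jX_j$ is independent of $X_j$,

$$D_j^Tf=\mathrm E\{(1+X_j^2)(Y-b_jX_j)X^T\beta\}+o(v)=2(v-\sigma^2-b_j^2)+o(v).$$

Multiply by $\beta_j/\hat b_j\ge0$ and sum, using $\sum_j\beta_jb_j=v-\sigma^2$. This gives $f^TMf=(2+o(1))\Theta v$. Also $\|f\|=(1+o(1))\sqrt{nv}$. Because $\mathcal D$ is a convex cone containing $f$,

$$\|P(y+Mf)\|\ge\frac{f^T(y+Mf)}{\|f\|}=\|f\|+(2+o(1))\Delta+O_P(1).$$

With (13) and the triangle inequality, $\|\hat f-f\|\ge(2-o(1))\Delta$. ∎
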